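\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\koniec}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}[2]{\langle#1, #2\rangle}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[The first variation formula for conformal geodesics]{A short proof of the first variation formula for conformal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski and Kry\'nski based a variational principle for conformal geodesics on a formula for the first variation of a third--order Lagrangian. We prove this formula by checking it in a metric for which the curve being varied is an affinely parametrised geodesic. There it amounts to one application of the Leibniz rule. The proof holds in every dimension $n\geq 3$ and every signature, and it corrects a sign in the original statement.
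\end{abstract}
\maketitle

\section{Introduction}
The first variation of the energy of a curve in a (pseudo) Riemannian manifold takes two lines to compute, and the geodesic equation can be read off from the result. Conformal geodesics satisfy a third order system $E=0$, and their variational theory is more delicate. In dimension three the unparametrised curves are the extremals of a classical variational problem \cite{KMS, Mar}, but this fails in higher dimensions \cite{Kru}.

A formulation valid in all dimensions can be obtained by changing the class of variations. This goes back to Bailey and Eastwood \cite[\S 3]{BE}, who worked with a second order Lagrangian. Dunajski and Kry\'nski \cite{DK} introduced the conformally invariant Lagrangian $\LL=\pr{U}{E}/|U|^2$, where $U$ is the velocity, and their main theorem \cite[Theorem 4.1]{DK} gives its first variation. A one--dimensional analogue is treated in \cite{Kry}, and the resulting fourth order equation has been studied for flat conformal structures in \cite{PZ, DK2}. The only proof of the general formula known to us is the original one. It expands the variation into eight terms, integrates six specially chosen expressions by parts, and leaves the final regrouping to the reader.

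We shall avoid this calculation. The formula is the integral of a pointwise identity whose terms are all conformally invariant, so it can be tested locally, in any metric from the conformal class. We pick a metric in which the unvaried curve has zero acceleration. The terms of $\LL$ that are quadratic in the acceleration then drop out of the first variation, and only three terms remain. No result of \cite{DK} is used. The only input is the standard transformation rules for the connection and curvature.

The two tools are not new. The one--form $b$, which makes the invariance visible, is that of Friedrich and Schmidt \cite{FS}. Metrics which turn a given curve into a geodesic were used to characterise conformal geodesics in \cite[Proposition 3.3]{BE} and \cite{EZ}, and our Lemma \ref{scale} is the parametrised version of \cite[Lemmas 1 and 2]{EZ}. Our contribution is to derive the variation formula from them.

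One sign in the statement has to be changed. The formula contains a vector field $K$, built from the Weyl and Cotton tensors, and in \cite{DK} (we refer to the arXiv version of 24 September 2021) the Cotton term is printed with a minus sign. It should be a plus, and with the minus sign the formula is false. Apart from this, Theorem \ref{mainth} is the theorem of \cite{DK}, with the same hypotheses and the same boundary term.

In \S\ref{seq} we fix the conventions. In \S\ref{sinv} we establish the invariance and construct the metric. The theorem is proved in \S\ref{smain}, where we also give an example which settles the sign, and deduce the variational principle.

\section{Conformal geodesic equations}
\label{seq}
Let $g=\pr{\cdot}{\cdot}$ be a metric of any signature on a manifold $M$ of dimension $n\geq 3$, with Levi--Civita connection $\nabla$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We write $|X|^2=\pr{X}{X}$, which may be negative, use $\sharp$ and $\flat$ to raise and lower indices, and put $\psi(X)=\psi(X,\cdot)$ for a bilinear form $\psi$. The Schouten, Weyl and Cotton tensors are defined by
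\begin{align}
P&=\frac{1}{n-2}\Big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2(n-1)}\,g\Big),\nonumber\\
W(X,Y)Z&=R(X,Y)Z-P(Y,Z)X+P(X,Z)Y\nonumber\\
&\qquad-\pr{Y}{Z}P^\sharp(X)+\pr{X}{Z}P^\sharp(Y),\label{weyl}\\
C(X,Y,Z)&=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z).\nonumber
\end{align}

Let $\gamma:[t_0,t_1]\rightarrow M$ be a smooth curve with velocity $U$ and acceleration $A=\nabla_UU$, and suppose that $|U|^2$ is nowhere zero. The curve is a conformal geodesic \cite{BE} if the vector field
\be
\label{Eeq}
E=\nabla_U A-\frac{3\pr{U}{A}}{|U|^2}A+\frac{3|A|^2}{2|U|^2}U-|U|^2P^{\sharp}(U)+2P(U,U)U
\ee
vanishes. We do not assume this. The variation formula involves an operator $\D$ on vector fields $V$ along $\gamma$, and a vector field $K$ along $\gamma$, given by
\begin{align}
\D(V)&=\nabla_UV+|U|^{-2}(\pr{A}{V}U-\pr{U}{V}A-\pr{A}{U}V),\label{Dop}\\
\pr{K}{V}&=\pr{W(V,U)U}{A}+|U|^2C(V,U,U).\label{Keq}
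\end{align}
In index notation, with $(\nabla_a\nabla_b-\nabla_b\nabla_a)Z^c={{R_{ab}}^c}_dZ^d$, the second definition reads
\be
\label{Kind}
K^e=g^{ec}({W_{bca}}^dU^aU^bA_d+2|U|^2\nabla_{[c}P_{a]b}U^aU^b).
\ee

For one--forms $\alpha,\beta$ set
\[
S_\alpha(X,Y)=\alpha(X)Y+\alpha(Y)X-\pr{X}{Y}\alpha^\sharp,\qquad
\alpha*\beta=\alpha\otimes\beta+\beta\otimes\alpha-\pr{\alpha}{\beta}g .
\]
Both depend only on the conformal class of $g$, and $\alpha(S_\beta(X,Y))=(\alpha*\beta)(X,Y)$. If $\hat g=\Omega^2g$ and $\Upsilon=\Omega^{-1}d\Omega$, then the standard transformation rules (see e.g.\ \cite{CG}) are
\be
\label{rules}
\hat\nabla_XY=\nabla_XY+S_\Upsilon(X,Y),\qquad
\hat P=P-\nabla\Upsilon+\tfrac12\Upsilon*\Upsilon,\qquad \hat W=W,
\ee
and\footnote{This rule is also classical. As its sign matters here, we recall how it follows from (\ref{rules}). Write $S=S_\Upsilon$. Modulo terms symmetric in $X$ and $Y$,
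\begin{align*}
(\hat\nabla_X\hat P)(Y,Z)&\equiv(\nabla_X\hat P)(Y,Z)-\hat P(Y,S(X,Z))\\
&\equiv(\nabla_XP)(Y,Z)-(\nabla^2_{X,Y}\Upsilon)(Z)-P(Y,S(X,Z)).
\end{align*}
The second step discards $(\nabla_X\Upsilon)(S(Y,Z))+(\nabla_Y\Upsilon)(S(X,Z))$ and a multiple of
\[
(\Upsilon*\Upsilon)(Y,S(X,Z))=4\Upsilon(X)\Upsilon(Y)\Upsilon(Z)-|\Upsilon|^2\big(\Upsilon(X)\pr{Y}{Z}+\mbox{cyclic}\big).
\]
Skew--symmetrising and using the Ricci identity, we find that $(\hat C-C)(X,Y,Z)$ equals $\Upsilon(R(X,Y)Z)+P(X,S(Y,Z))-P(Y,S(X,Z))$. By (\ref{weyl}) this is $\Upsilon(W(X,Y)Z)$.}
\be
\label{cotton}
\hat C(X,Y,Z)=C(X,Y,Z)+\Upsilon(W(X,Y)Z).
\ee

\section{Removing the acceleration}
\label{sinv}
The vector $-|U|^{-2}S_\alpha(U,U)$ is the reflection of $\alpha^\sharp$ in the hyperplane $U^\perp$. Hence there is exactly one one--form $b$ along $\gamma$ such that
\be
\label{bdef}
A=-S_b(U,U),\qquad\mbox{namely}\qquad b^\sharp=\frac{A}{|U|^2}-\frac{2\pr{U}{A}}{|U|^4}U.
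\ee
Since $\hat A=A+S_\Upsilon(U,U)$, uniqueness gives
\be
\label{bhat}
\hat b=b-\Upsilon.
\ee
Both lemmas of this section are consequences of (\ref{bhat}). The invariance of $E$ is known from \cite{BE}, and that of $\D$ and $K$ is stated in \cite{DK}. We include the proofs so that nothing is left to check.

\begin{lemma}
\label{invariance}
The operator $\D$, the one--form $|U|^{-2}\pr{K}{\cdot}$ and the vector field $E$ are the same for all metrics in the conformal class.
\end{lemma}
\noindent
{\bf Proof.} Substituting (\ref{bdef}), and using $\pr{W(V,U)U}{U}=0$, we have
\[
\D(V)=\nabla_UV+S_b(U,V),\qquad |U|^{-2}\pr{K}{V}=C(V,U,U)+b(W(V,U)U).
\]
In each expression the change (\ref{bhat}) of $b$ cancels the change (\ref{rules}) of $\nabla$, or the change (\ref{cotton}) of $C$.

To deal with $E$ consider the one--form $F=\nabla_Ub-\frac12(b*b)(U)-P(U)$. It is invariant, because $\hat b+\Upsilon=b$ and so
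\[
\hat F=\nabla_U(\hat b+\Upsilon)-\tfrac12\big(\hat b*\hat b+2\,\hat b*\Upsilon+\Upsilon*\Upsilon\big)(U)-P(U)=F.
\]
It is therefore enough to show that $E=-S_F(U,U)$. From $A=|U|^2b^\sharp-2b(U)U$ we get
\[
\pr{U}{A}=-|U|^2b(U),\qquad |A|^2=|U|^4|b|^2,\qquad S_b(U,A)=2b(U)A+|U|^2|b|^2U.
\]
Differentiating (\ref{bdef}) gives $\nabla_UA=-S_{\nabla_Ub}(U,U)-2S_b(U,A)$, and the last two terms of (\ref{Eeq}) add up to $S_{P(U)}(U,U)$. Thus
\[
E=-S_{\nabla_Ub-P(U)}(U,U)-b(U)A-\tfrac12|U|^2|b|^2U .
\]
This equals $-S_F(U,U)$, as $\frac12(b*b)(U)=b(U)b-\frac12|b|^2U^\flat$.
\koniec

\begin{lemma}
\label{scale}
For every $t^*\in(t_0,t_1)$ there is a metric $\hat g=\Omega^2g$, defined near $\gamma(t^*)$, such that $\hat A(t)=0$ for all $t$ near $t^*$.
\end{lemma}
\noindent
{\bf Proof.} As $U\neq0$, there are local coordinates in which $\gamma(t)=(t,0,\dots,0)$ for $t$ near $t^*$. Write $b=\sum_i b_i(t)dx^i$, and take
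\[
\log\Omega=\int_{t^*}^{x^1}b_1(\tau)d\tau+\sum_{i=2}^nb_i(x^1)x^i.
\]
Then $\Upsilon=b$ along this arc of $\gamma$, so $\hat b=0$ by (\ref{bhat}), and $\hat A=0$ by (\ref{bdef}).
\koniec

\section{Main theorem}
\label{smain}
The Lagrangian and the functional of \cite{DK} are
\[
\LL=\frac{\pr{U}{E}}{|U|^2},\qquad I[\gamma]=\int_{t_0}^{t_1}\LL\,dt.
\]
Let $\Gamma(s,t)$ be a smooth family of curves with $\Gamma(0,t)=\gamma(t)$, and with no conditions at the end points. We write $\delta=\p_s|_{s=0}$ and $V=\p_s\Gamma|_{s=0}$.

\begin{theo}
\label{mainth}
With $E$, $\D$ and $K$ as in (\ref{Eeq})--(\ref{Keq}),
\be
\label{main}
\delta I=\int_{t_0}^{t_1}|U|^{-2}\big(\pr{K}{V}-\pr{E-2\LL U}{\D(V)}\big)dt+\B(V)\big|_{t_0}^{t_1},
\ee
where
\[
\B(V)=|U|^{-2}\big(\pr{U}{\D^2(V)}-\pr{E-2\LL U}{V}\big).
\]
\end{theo}
\noindent
{\bf Proof.} We shall prove the pointwise identity
\be
\label{point}
\delta\LL=|U|^{-2}\pr{K}{V}-|U|^{-2}\pr{E-2\LL U}{\D(V)}+\frac{d}{dt}\B(V),
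\ee
whose integral is (\ref{main}). By continuity it suffices to do so near an arbitrary $t^*\in(t_0,t_1)$. Lemma \ref{invariance}, applied to each curve of the family, shows that none of the four terms in (\ref{point}) depends on the choice of metric in the conformal class. By Lemma \ref{scale} we may therefore assume that $A=0$ along $\gamma$. The metric is now fixed, and the neighbouring curves need not be its geodesics.

Along $\gamma$ the definitions reduce to
\[
\D=\nabla_U,\qquad |U|^{-2}\pr{K}{V}=C(V,U,U),\qquad E-2\LL U=-|U|^2P^\sharp(U),
\]
and (\ref{point}) becomes
\be
\label{goal}
\delta\LL=C(V,U,U)+P(U,\nabla_UV)+\frac{d}{dt}\Big(\frac{\pr{U}{\nabla_U^2V}}{|U|^2}+P(U,V)\Big).
\ee

To compute the left hand side put $\ell=\frac12\log|\pr{U}{U}|$, so that $\p_t\ell=|U|^{-2}\pr{U}{A}$. On every curve of the family (\ref{Eeq}) gives
\[
\LL=\p_t^2\ell+P(U,U)+\Big[\frac{|A|^2}{2|U|^2}-\frac{\pr{U}{A}^2}{|U|^4}\Big].
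\]
The bracket is quadratic in $A$, and $A=0$ at $s=0$, so its variation is zero. The connection is torsion--free, so the covariant $s$--derivative of $U$ is $\nabla_UV$, and $\delta\ell=|U|^{-2}\pr{U}{\nabla_UV}$. Since $|U|^{-2}U$ is parallel along $\gamma$, we obtain
\[
\delta\LL=\frac{d}{dt}\Big(\frac{\pr{U}{\nabla_U^2V}}{|U|^2}\Big)+(\nabla_VP)(U,U)+2P(U,\nabla_UV).
\]
This is (\ref{goal}), because $C(V,U,U)=(\nabla_VP)(U,U)-(\nabla_UP)(V,U)$ and, by the Leibniz rule,
\[
\frac{d}{dt}P(U,V)=(\nabla_UP)(V,U)+P(U,\nabla_UV).
\]
\koniec

\subsection{The sign of the Cotton term}
The expression for $K$ printed in \cite{DK} is (\ref{Kind}) with a minus in place of the plus. A direct example decides between the two. Let $(\Sigma,h)$ be a Riemannian surface with non--constant Gauss curvature $\kappa$, and take
\[
M=\R\times\Sigma,\qquad g=dx^2+h,\qquad\mbox{so that}\quad P=\tfrac12\kappa\,(h-dx^2).
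\]
Let $\Gamma(s,t)=(t,q(s))$, where $q$ is a curve in $\Sigma$ with $d\kappa(q'(0))\neq0$. All curves of this family are unit speed geodesics, so $\LL=P(U,U)=-\frac12\kappa(q(s))$ and
\[
\delta I=-\tfrac12(t_1-t_0)\,d\kappa(V)\neq0 .
\]
On the other hand $A$, $\D(V)$ and $\B(V)$ vanish, and $C(V,U,U)=-\frac12d\kappa(V)$. The right hand side of (\ref{main}) is therefore $\delta I$ with the sign in (\ref{Kind}), and $-\delta I$ with the other sign. Curvature conventions cannot account for the difference: the Weyl term is absent, and reversing the sign of $P$ reverses both sides. The plus sign is also the one implied by the intermediate expansion in the proof in \cite{DK}. Nothing changes in the conformally flat case, where $K=0$.

\subsection{Conformal geodesics as extremals}
The variational principle \cite[Corollary 4.2]{DK} follows quickly from the theorem. As in \cite{DK} we use variations tangent to $\gamma$, but a remark on linear functionals replaces the construction with bump functions. Set
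\[
\Lambda(V)=\B(V)\big|_{t_0}^{t_1}+\int_{t_0}^{t_1}|U|^{-2}\pr{K}{V}dt.
\]
\begin{col}
A curve $\gamma$ is a conformal geodesic if and only if $\delta I=0$ for all variations with $\Lambda(V)=0$.
\end{col}
\noindent
{\bf Proof.} Every smooth vector field $V$ along $\gamma$ comes from a variation, and (\ref{main}) says that $\delta I=\Lambda(V)-\Phi(V)$, where
\[
\Phi(V)=\int_{t_0}^{t_1}|U|^{-2}\pr{E-2\LL U}{\D(V)}dt.
\]
If $E=0$ then $\Phi=0$, which proves one implication.

Conversely, if the linear functional $\Phi$ vanishes on the kernel of $\Lambda$, then $\Phi=c\Lambda$ for a constant $c$. For any function $f(t)$ we have $\D(fU)=\dot fU$ and $\pr{K}{fU}=0$, so
\[
\Lambda(fU)=(\ddot f+\LL f)\big|_{t_0}^{t_1},\qquad \Phi(fU)=-\int_{t_0}^{t_1}\LL\dot f\,dt .
\]
Take $f=k^{-2}e^{k(t-t_1)}$ and let $k\rightarrow\infty$. Then $\Lambda(fU)\rightarrow1$ and $\Phi(fU)\rightarrow0$. Thus $c=0$, and $\Phi$ vanishes identically. The linear ODE $\D(V)=Y$ can be solved for every smooth $Y$ along $\gamma$, so $E-2\LL U=0$. The inner product of this equation with $U$ gives $\LL=0$, and hence $E=0$.
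\koniec

\section{Conclusions}
In a metric for which $\gamma$ is an affinely parametrised geodesic, the variation of $\LL$ is a total derivative plus the variation of $P(U,U)$. This explains each ingredient of the Dunajski--Kry\'nski formula. In such a metric $\D$ is the covariant derivative, $E-2\LL U$ is a multiple of $P^\sharp(U)$, and $K$ is a contraction of the Cotton tensor. The remaining terms, including the one with the Weyl tensor, record the return to an arbitrary metric in the conformal class.

\begin{thebibliography}{99}
\bibitem{BE} T. N. Bailey and M. G. Eastwood, Conformal circles and parametrizations of curves in conformal manifolds, Proc. Amer. Math. Soc. {\bf 108} (1990), 215--221.
\bibitem{CG} S. Curry and A. R. Gover, An introduction to conformal geometry and tractor calculus, with a view to applications in general relativity, arXiv:1412.7559.
\bibitem{DK} M. Dunajski and W. Kry\'nski, Variational principles for conformal geodesics, Lett. Math. Phys. {\bf 111} (2021), arXiv:2104.13105.
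\bibitem{DK2} M. Dunajski and W. Kry\'nski, Twistor theory of loxodromes, arXiv:2609.10761.
\bibitem{EZ} M. G. Eastwood and L. Zalabov\'a, Special metrics and scales in parabolic geometry, arXiv:2002.02199.
\bibitem{FS} H. Friedrich and B. G. Schmidt, Conformal geodesics in general relativity, Proc. Roy. Soc. London Ser. A {\bf 414} (1987), 171--195.
\bibitem{Kru} B. Kruglikov, Conformal geodesics are not variational in higher dimensions, arXiv:2505.06739.
\bibitem{KMS} B. Kruglikov, V. S. Matveev and W. Steneker, Variationality of conformal geodesics in dimension 3, arXiv:2412.04890.
\bibitem{Kry} W. Kry\'nski, The Schwarzian derivative and Euler--Lagrange equations, arXiv:2112.08712.
\bibitem{Mar} T. Marugame, The Fefferman metric for twistor CR manifolds and conformal geodesics in dimension three, SIGMA {\bf 21} (2025), 090, arXiv:2411.18961.
\bibitem{PZ} P. Plansangkate and L. Zalabov\'a, Conformally flat Mercator equation and conserved quantities of conformal circles, arXiv:2611.27190.
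\end{thebibliography}
\end{document}
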